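\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\dome{{\rm Dome}(\Omega)}
\newcommand\rs{\hat{\mathbb{C}}}
\newcommand\Ht{\mathbb{H}^3}
\newcommand\area{{\rm Area}}

\title[The Thurston metric and visual area]
{The Thurston metric, visual area and the nearest point retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bridgeman and Canary's theorem that, in the
Thurston metric, every hyperbolic domain is uniformly quasi-isometric to
its dome via the nearest point retraction. The proof estimates a single
area on the Riemann sphere from above and from below. It treats all
domains at once, and yields the constants $(\pi,\pi+4\log 2)$, which
improve on the original ones both in general and for simply connected
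domains.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares distances in a hyperbolic domain $\Omega\subset\rs$
with distances in $\dome$, the surface in $\Ht$ which bounds the convex
hull of $\rs-\Omega$. The two are linked by the nearest point retraction
$r:\Omega\to\dome$. For the Poincar\'e metric $\rho$, Bishop
\cite[Lemma 8]{bishop} showed that $r$ is a quasi-isometry when $\Omega$
is simply connected, and Marden and Markovic \cite{MM} showed that it is
one exactly when $\Omega$ is uniformly perfect. Bridgeman and Canary
\cite[Theorem 1.1]{BC10} discovered that, for the Thurston metric $\tau$,
no hypothesis on $\Omega$ is needed and the constants are universal.

We give an elementary proof of their theorem, in the following stronger
form.

\begin{theorem}
\label{main}
For every hyperbolic domain $\Omega\subset\rs$, the nearest point
retraction $r:\Omega\to\dome$ is surjective, and
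$$d_{\dome}(r(z),r(w))\le d_\tau(z,w)\le
\pi\, d_{\dome}(r(z),r(w))+\pi+4\log 2$$
for all $z,w\in\Omega$. Thus $r$ is $1$-Lipschitz and a
$(\pi,\pi+4\log 2)$-quasi-isometry from the Thurston metric to the
intrinsic metric of the dome.
\end{theorem}

Both parts of Bridgeman and Canary's theorem follow, as one sees by
comparing constants. The last row of the table comes from two simply
connected examples in Section \ref{examples}.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & multiplicative & additive\\
\hline
\cite{BC10}, all $\Omega$ & $\approx 8.49$ & $\approx 7.12$\\
\cite{BC10}, $\Omega$ simply connected & $\approx 4.56$ & $\approx 8.05$\\
Theorem \ref{main}, all $\Omega$ & $\pi$ & $\pi+4\log 2\approx 5.91$\\
\hline
any universal constants & $\ge 2$ & $\ge\pi$\\
\hline
\end{tabular}
\end{center}

As in \cite{BC10}, one may pass to the Poincar\'e metric. The last
assertion below is a theorem of Epstein, Marden and Markovic \cite{EMM}.

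\begin{corollary}
\label{poincare}
For every hyperbolic domain $\Omega$ and all $z,w\in\Omega$,
$$d_\rho(z,w)\le \pi\, d_{\dome}(r(z),r(w))+\pi+4\log 2.$$
If $\Omega$ is simply connected, then also
$d_{\dome}(r(z),r(w))\le 2\,d_\rho(z,w)$.
\end{corollary}

The argument in \cite{BC10}, which is the only earlier one we know for
arbitrary domains, bounds the total bending of the dome along an arc.
This technique was introduced by Bridgeman \cite{bridgeman}, extended in
\cite{BC03}, and later sharpened for simply connected domains by
Bridgeman, Canary and Yarmola \cite{BCY}. Bending bounds degenerate with
the injectivity radius of the dome. So, after approximating the convex
hull by ideal polyhedra, Bridgeman and Canary treat the thick part, the
cusps and the collars separately. They study families of support planes,
the bending of short closed geodesics, and the angles at which such
geodesics cross the edges. None of these steps is needed here. We do not
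even use that the dome is a hyperbolic surface.

The ideas we do borrow are the following. Sections \ref{retraction} and
\ref{thurston} consist of known facts (see \cite{EM87}, \cite{KP} and
\cite[Lemmas 3.5 and 5.2]{BC10}), which we prove directly. The upper
envelope of the visual metrics from a convex set is its horospherical
metric (see \cite[Section 3.3]{BDMS}), and we apply the same construction
to a path. Lemma \ref{upper} is modelled on the Hotelling--Naiman
inequality for volumes of tubes, and on its proof by upcrossings due to
Johnstone and Siegmund \cite{JS}. Lemma \ref{lower} is an instance of the
classical length-area method (see \cite[Chapter 4]{ahlfors}).

\bigskip\noindent{\bf Outline of paper:}
Each point of $\Ht$ determines a round metric of area $4\pi$ on $\rs$,
its visual metric. Sections \ref{retraction} and \ref{thurston} describe
$r$ and $\tau$ in these terms and show that $r$ is $1$-Lipschitz.
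In Section \ref{areas} we join $r(z)$ to $r(w)$ by a path of length
$\ell$ in the dome and take the maximum of the visual metrics along it.
This metric has area at most $4\pi+2\pi\ell$. On the other hand, as a
Thurston ball about $z$ grows until it reaches $w$, it gains area at a
rate of at least nearly $2$, except near the start and the finish.
Comparing the two estimates gives Theorem \ref{main} in Section
\ref{mainproof}. Section \ref{examples} contains the examples.

\section{Visual metrics and the nearest point retraction}
\label{retraction}

Throughout, $\Omega\subset\rs$ is open and connected, its complement
$\Lambda$ has at least three points, and $C\subset\Ht$ is the closed
convex hull of $\Lambda$. Two properties of $C$ are evident in the Klein
model. It contains the ray from any of its points to any point of
$\Lambda$, and it misses the open half-space over any open round disk in
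$\Omega$. For $z\in\Omega$, the smallest closed horoball at $z$ which
meets $C$ does so in one point. This point is $r(z)$.

For $x\in\Ht$, geodesic rays identify the unit tangent sphere at $x$ with
$\rs$. The resulting round metric on $\rs$ is the {\em visual metric}
$\sigma_x$. We identify conformal metrics with their densities, and note
that inequalities between conformal metrics may be checked in any
M\"obius coordinate. If $x=(b,h)$ in the upper half-space
$\mathbb{C}\times(0,\infty)$, then
\begin{equation}
\label{visual}
\sigma_x(u)=\frac{2h}{|u-b|^2+h^2}.
\end{equation}
For fixed $u$, the function $x\mapsto-\log\sigma_x(u)$ is a Busemann
function at $u$. So the gradient of $x\mapsto\log\sigma_x(u)$ is the unit
vector pointing towards $u$.

Let $D(x,z)\subset\rs$ be the open hemisphere of $\sigma_x$ centered at
$z$.

\begin{lemma}
\label{normal}
For $x\in C$ and $z\in\rs$, the following are equivalent:
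\begin{enumerate}
\item $z\in\Omega$ and $r(z)=x$,
\item every geodesic segment in $C$ starting at $x$ makes an angle of at
least $\pi/2$ with the ray from $x$ to $z$,
\item $D(x,z)\subset\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the closed horoball at $z$ with $x\in\partial H$. A segment
making an acute angle with the ray enters the interior of $H$, so (1)
implies (2). Applying (2) to the rays from $x$ to $\Lambda$ gives (3).
Finally, $H-\{x\}$ lies in the open half-space over $D(x,z)$, so (3)
implies (1).
\end{proof}

We set $\dome=\partial C$ and let $d_{\dome}$ be the infimum of the
lengths of paths in $\dome$, measured in $\Ht$.

The usual convention applies if $C$ lies in a plane $P$. Then $\dome$ is
the double of $C$ along its boundary in $P$, and $r$ sends points on the
two sides of the circle $\partial P$ to the two sheets. By Lemma
\ref{normal}(2), the points retracting to an interior point of
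$C\subset P$ are just the two ends of the perpendicular to $P$ there, one
for each sheet. Hence $\Omega\cap\partial P$ is sent to the common
boundary of the sheets, and $r$ is well defined. Each point of that
boundary is the image of some point of $\partial P$, namely the end of an
outward normal to a support line. We continue to use points of the double
as points of $\Ht$.

\section{The Thurston metric and visual metrics}
\label{thurston}

The {\em Thurston metric} is $\tau(u)=\inf_D\rho_D(u)$, where $D$ ranges
over the open round disks with $u\in D\subset\Omega$, and $\rho_D$ is the
Poincar\'e metric of curvature $-1$ on $D$. Its path distance is
$d_\tau$.

\begin{lemma}
\label{compare}
Let $x\in C$.
\begin{enumerate}
\item We have $\sigma_x\le\tau$ on all of $\Omega$.
\item If $x=r(z)$, then $\tau\le\sigma_x/\cos\phi$ on $D(x,z)$, where
$\phi$ denotes $\sigma_x$-distance from $z$.
\end{enumerate}
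\end{lemma}

\begin{proof}
(1) Given a round disk $D\subset\Omega$ and $u\in D$, choose coordinates
in which $D$ is the unit disk and $u=0$. Then $x=(b,h)$ satisfies
$|b|^2+h^2\ge 1$, so $\sigma_x(0)\le 2=\rho_D(0)$ by \eqref{visual}.

(2) Choose coordinates with $x=(0,1)$ and $z=0$. Then $D=D(x,z)$ is the
unit disk, which lies in $\Omega$ by Lemma \ref{normal}. Since
$|u|=\tan(\phi/2)$,
\[
\frac{\tau(u)}{\sigma_x(u)}\le\frac{\rho_D(u)}{\sigma_x(u)}
=\frac{1+|u|^2}{1-|u|^2}=\frac{1}{\cos\phi}.\qedhere
\]
\end{proof}

The two bounds show that $\tau$ is positive and continuous, so $d_\tau$
induces the usual topology on $\Omega$. For $z\in\Omega$ and
$0<\phi<\pi/2$, let $B(z,\phi)\subset\Omega$ be the closed cap of
$\sigma_{r(z)}$-radius $\phi$ about $z$. Integrating the second bound
along radii gives
\begin{equation}
\label{cap}
d_\tau(z,u)\le\tanh^{-1}(\sin\phi)\qquad\text{for all }u\in B(z,\phi),
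\end{equation}
with strict inequality in the interior of the cap.

\begin{lemma}
\label{lipschitz}
For all $z,w\in\Omega$, we have $d_{\dome}(r(z),r(w))\le d_\tau(z,w)$.
\end{lemma}

\begin{proof}
Suppose that $r(z)$ and $r(w)$ are at distance $d>0$ in $\Ht$, and place
them at $(0,1)$ and $(0,e^d)$. The vertical segment between them lies in
$C$, so Lemma \ref{normal}(2) gives $|z|\le1$ and $e^d\le|w|\le\infty$.
At a point $u\in\Omega$ with $1\le|u|\le e^d$, Lemma \ref{compare}(1)
gives
$$\tau(u)\ge\sigma_{(0,|u|)}(u)=1/|u|.$$
Every path from $z$ to $w$ crosses this annulus, so $d_\tau(z,w)\ge d$.

Thus $r$ is $1$-Lipschitz as a map into $\Ht$. It is therefore continuous
as a map to $\dome$ (in the doubled case, consider each closed side of
$\partial P$ separately), and it does not increase the length of any
path.
\end{proof}

The only topological information we need about $r$ is the following.

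\begin{lemma}
\label{connected}
The map $r:\Omega\to\dome$ is surjective, and $r^{-1}(E)$ is connected
for every compact connected set $E\subset\dome$.
\end{lemma}

\begin{proof}
By Lemma \ref{normal}, the points retracting to $x\in\partial C$ form the
set
$$F_x=\{z\in\rs\ |\ d_{\sigma_x}(z,\Lambda)\ge\pi/2\},$$
and this set contains the end of the outward normal to any support plane
at $x$. As an intersection of closed hemispheres, $F_x$ contains the
shortest arc between any two of its points which are not antipodal. So it
is connected unless it consists of two antipodal points. In that event
$\Lambda$ lies on the equator between them, and $F_x$ misses this
equator. So we are in the doubled case, $x$ is an interior point of $C$
in its plane, and the two points go to different sheets. Hence every
fiber of $r:\Omega\to\dome$ is non-empty and connected.

The condition $z\in F_x$ is closed in $(x,z)\in\partial C\times\rs$, so
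$r^{-1}(E)$ does not accumulate on $\Lambda$. As $r$ is continuous,
$r^{-1}(E)$ is compact. If it split into two disjoint non-empty compact
sets, each would be a union of fibers, and their images would disconnect
$E$.
\end{proof}

\section{Area estimates}
\label{areas}

Let $\alpha:[0,\ell]\to\Ht$ be a path parameterized by arc length, where
we allow $\ell=0$. Define a continuous conformal metric on $\rs$ by
$$\sigma_\alpha=\max_{0\le s\le\ell}\sigma_{\alpha(s)},$$
and let $\area_\alpha$ denote area in this metric.

\subsection{The total area}
Our first estimate holds for any path.

\begin{lemma}
\label{upper}
We have $\area_\alpha(\rs)\le 4\pi+2\pi\ell$.
\end{lemma}

\begin{proof}
The unit vector $\alpha'(s)$ exists for almost every $s$. Let
$\theta_s(u)$ be its angle with the ray from $\alpha(s)$ to
$u\in\mathbb{C}$. The function $s\mapsto\sigma_{\alpha(s)}(u)^2$ is
Lipschitz and, by the remark after \eqref{visual}, has derivative
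$2\cos\theta_s(u)\,\sigma_{\alpha(s)}(u)^2$. Therefore
$$\sigma_\alpha(u)^2\le\sigma_{\alpha(0)}(u)^2+
\int_0^\ell 2\max\{\cos\theta_s(u),0\}\,\sigma_{\alpha(s)}(u)^2\,ds.$$
Integrate over $u\in\mathbb{C}$ and exchange the order of integration.
The first term contributes $4\pi$. For fixed $s$, the function $\theta_s$
is a polar angle on the unit sphere $(\rs,\sigma_{\alpha(s)})$, so the
integrand in the second term contributes
\[
\int_0^{\pi/2}2\cos\theta\cdot 2\pi\sin\theta\,d\theta=2\pi.\qedhere
\]
\end{proof}

\subsection{The growth of Thurston balls}
Now let $z,w\in\Omega$, and suppose that $\alpha$ joins $r(z)$ to $r(w)$
in $\dome$. Put
$$T=d_\tau(z,w),\qquad f(u)=d_\tau(z,u),\qquad
A(t)=\area_\alpha\{u\in\Omega\ |\ f(u)<t\}.$$
The function $A$ is finite and non-decreasing, so it is differentiable
almost everywhere.

\begin{lemma}
\label{lower}
If $0<t<T$ and $A$ is differentiable at $t$, then
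$$A'(t)\ge 2\tanh\big(\min\{t,T-t\}\big).$$
\end{lemma}

\begin{proof}
Let $U$ be the component of the open set $\{f>t\}$ which contains $w$.
By Lemma \ref{connected}, $r^{-1}(\alpha)$ is connected. It contains
$w\in U$ and $z\notin U$, so it contains a point $p$ of the frontier of
$U$ in $\Omega$. Then $f(p)=t$. Write $\sigma=\sigma_{r(p)}$. Since
$r(p)$ lies on $\alpha$, we have $\sigma\le\sigma_\alpha$.

Define $\Phi\in(0,\pi/2)$ by $\sin\Phi=\tanh(\min\{t,T-t\})$. Let
$0<\epsilon<\phi<\Phi$, and let $S_\phi$ be the circle bounding
$B(p,\phi)$. Since $d_\tau(p,z)=t$ and $d_\tau(p,w)\ge T-t$, inequality
\eqref{cap} shows that $z$ and $w$ lie outside $B(p,\phi)$. We claim that
$$\min_{S_\phi}f<t-\epsilon\qquad\text{and}\qquad\max_{S_\phi}f>t.$$
Indeed, any path in $\Omega$ from $z$ to $p$ meets $S_\phi$, and its
remaining portion has $\tau$-length at least $\phi$, because
$\tau\ge\sigma$. So $t\ge\min_{S_\phi}f+\phi$, which gives the first
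inequality. For the second, the connected set $U$ contains $w$ as well as
points arbitrarily near $p$, so it meets $S_\phi$.

Cut $S_\phi$ into two arcs at a minimum point and a maximum point of $f$.
By the claim, each arc has an open subarc which lies in the band
$$W=\{u\in\Omega\ |\ t-\epsilon<f(u)<t\}$$
and at whose ends $f$ takes the values $t-\epsilon$ and $t$. Since $f$ is
$1$-Lipschitz for $d_\tau$, each subarc has $\tau$-length at least
$\epsilon$. By Lemma \ref{compare}(2), each has $\sigma$-length at least
$\epsilon\cos\phi$. Computing the $\sigma$-area of $W$ in polar
coordinates about $p$, and using $\sigma\le\sigma_\alpha$, we get
$$A(t)-A(t-\epsilon)\ge\area_\alpha(W)\ge
\int_\epsilon^\Phi 2\epsilon\cos\phi\,d\phi
=2\epsilon(\sin\Phi-\sin\epsilon).$$
Divide by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

\section{The proof of Theorem \ref{main}}
\label{mainproof}

It remains to compare the two area estimates.

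\medskip\noindent
{\bf Theorem \ref{main}.}
{\em For every hyperbolic domain $\Omega\subset\rs$, the nearest point
retraction is surjective, and for all $z,w\in\Omega$,
$$d_{\dome}(r(z),r(w))\le d_\tau(z,w)\le
\pi\, d_{\dome}(r(z),r(w))+\pi+4\log 2.$$}

\begin{proof}
Lemmas \ref{lipschitz} and \ref{connected} give the first inequality and
surjectivity. Let $\alpha$ be a path of finite length $\ell$ in $\dome$
from $r(z)$ to $r(w)$, and define $T$, $f$ and $A$ as in Section
\ref{areas}. It suffices to show that
\begin{equation}
\label{goal}
T\le\pi\ell+\pi+4\log2.
\end{equation}
Let $a=\tanh^{-1}(\sin\frac{\pi}{3})=\cosh^{-1}(2)\approx1.32$. We may
assume that $T>2a$, since $2a<\pi$.

A cap of radius $\pi/3$ in the unit sphere has area $\pi$. As $r(z)$ and
$r(w)$ lie on $\alpha$, the interiors of $B(z,\pi/3)$ and $B(w,\pi/3)$
each have $\sigma_\alpha$-area at least $\pi$. By \eqref{cap}, they lie
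in $\{f<a\}$ and $\{f>T-a\}$ respectively. Since $A$ is non-decreasing,
Lemma \ref{lower} shows that the set $\{a\le f<T-a\}$ between them has
area
\begin{align*}
A(T-a)-A(a)&\ge\int_a^{T-a}A'(t)\,dt\ \ge\ 4\int_a^{T/2}\tanh t\,dt\\
&=4\log\frac{\cosh(T/2)}{2}\ \ge\ 2T-8\log2.
\end{align*}
Adding these three areas and applying Lemma \ref{upper}, we obtain
$$2\pi+2T-8\log2\le\area_\alpha(\rs)\le4\pi+2\pi\ell,$$
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poincare}]
The Schwarz lemma gives $\rho\le\tau$ on every hyperbolic domain. On a
simply connected one, $\tau\le2\rho$ by Herron, Ma and Minda
\cite[Theorem 2.1 and Lemma 3.1]{HMM}. Now apply Theorem \ref{main}.
\end{proof}

\section{Slit planes and strips}
\label{examples}

Suppose that $d_\tau(z,w)\le K\,d_{\dome}(r(z),r(w))+K_0$ holds in every
simply connected hyperbolic domain. We check that $K_0\ge\pi$ and
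$K\ge2$.

First let $\Omega=\mathbb{C}-(-\infty,0]$. Then $C$ is a half-plane
bounded by the vertical geodesic over $0$. For $x=(0,1)$, the hemispheres
$D(x,\pm i)$ are the upper and lower half-planes, so $r(i)=r(-i)=x$.
Lemma \ref{compare}(1) gives $\tau(u)\ge\sigma_{(0,|u|)}(u)=1/|u|$. Hence
$K_0\ge d_\tau(i,-i)\ge\pi$.

Next let $\Omega=\{s+iy\ |\ s\in\mathbb{R},\ |y|<1\}$. The geodesic from
$s-i$ to $s+i$ lies in $C$ and passes over $s+iy$ at height at most $1$.
So $\tau\ge2$ by Lemma \ref{compare}(1). By Lemma \ref{normal},
$r(s)=(s,1)$ for real $s$, and these points trace out a unit speed path
in the dome. Hence $2s\le d_\tau(0,s)\le Ks+K_0$ for all $s>0$, and
$K\ge2$.

Each constant in Theorem \ref{main} is therefore within a factor of two
of the best possible one. We do not know the optimal values.

\end{document}
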